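\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\WD}{W_{\mathrm{DPT}}}
\newcommand{\WM}{W_{\mathrm{mod}}}
\newcommand{\WB}{W_{\mathrm{BV}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

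\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A Noncommutative Benamou--Brenier Theorem]{A Benamou--Brenier Theorem for Quantum and Free Wasserstein Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a noncommutative Benamou--Brenier theorem. The length metric that the De Palma--Trevisan divergence induces on noncommutative laws is the free Wasserstein distance of Biane and Voiculescu, extended to non-tracial states, and its square is the least kinetic energy of a solution of a noncommutative continuity equation. The proof rests on a procedure that rounds quantum channels to couplings, and it also yields a superposition principle.
\end{abstract}

\maketitle

\section{Introduction}

Much of the power of the classical Wasserstein distance comes from the fact that it can be computed in two ways. By the theorem of Benamou and Brenier \cite{BB00},
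\begin{equation*}
\min_{X\sim\mu,\,Y\sim\nu}\mathbb E\abs{X-Y}^2=\min\left\{\int_0^1\norm{v_t}_{L^2(\mu_t)}^2\,dt\;\middle|\;\dot\mu_t+\nabla\cdot(v_t\mu_t)=0,\ \mu_0=\mu,\ \mu_1=\nu\right\}.
\end{equation*}
Behind this identity stands Ambrosio's superposition principle: every solution of the continuity equation with finite energy is the curve of laws of a process with $\dot X_t=v_t(X_t)$, however rough $v$ is. See \cite[Chapter 8]{AGS08}, and \cite{Lis07,AT14} for metric spaces.

In noncommutative optimal transport, the two sides of this identity have given rise to separate theories. Static distances were defined by Biane and Voiculescu \cite{BV01} through joint realizations in a tracial von Neumann algebra, by De Palma and Trevisan \cite{DPT21,DPT24} through quantum channels, and by Duvenhage \cite{Duv22} through channels that intertwine the modular groups. Dynamical distances go back to Carlen and Maas \cite{CM14,CM17}. The scarcity of links between the various definitions is a main theme of the survey \cite{Bea25}.

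After partial results of Bunth, Pitrik, Titkos and Virosztek \cite{BPTV24}, Wirth \cite{Wir25} proved the triangle inequality for the divergence $\WD$ of De Palma and Trevisan. Thus curves have a length and a speed, and one can ask the following.

\begin{question}
Which curves have finite length for $\WD$, what is the induced length metric, and is it given by a Benamou--Brenier formula?
\end{question}

To our knowledge, a general Benamou--Brenier formula is not available for the Biane--Voiculescu distance either. Jekel, Li and Shlyakhtenko \cite{JLS22} constructed a free Wasserstein manifold of smooth potentials and showed that smooth solutions of its geodesic equations are minimal curves for this distance. Dabrowski \cite{Dab10} bounded the speed of the free Ornstein--Uhlenbeck flow by constructing stationary solutions of free stochastic differential equations. The usual classical proof mollifies the velocity field, and this tool is missing for laws of several noncommuting variables.

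In this article, we answer the question and obtain such a formula. The objects we transport are $d$-tuples of self-adjoint operators in a von Neumann algebra with a faithful normal state. They carry three distances
\begin{equation*}
\WD\leq\WM\leq\WB,
\end{equation*}
modeled on those of De Palma--Trevisan, Duvenhage and Biane--Voiculescu, and both inequalities can be strict. We show that all three nevertheless assign the same length to every curve (Theorem \ref{thm:length}). We then prove a superposition principle (Theorem \ref{thm:superposition}) and deduce that
\begin{equation}\label{eq:main}
\begin{split}
\WB(\mu,\nu)^2&=\min\int_0^1\abs{\dot\mu_t}_{\mathrm{DPT}}^2\,dt\\
&=\min\left\{\int_0^1\norm{v_t}^2\,dt\;\middle|\;\frac{d}{dt}\mu_t(P)=\langle\nabla P(\mu_t),v_t\rangle\text{ for all }P\right\}
\end{split}
\end{equation}
for all laws $\mu$, $\nu$ of bounded tuples (Theorem \ref{thm:BB}). Here the curves run from $\mu$ to $\nu$, the test functions $P$ are noncommutative polynomials, and the kinetic energy is measured in the KMS norm. For tracial laws, $\nabla$ is the cyclic gradient, and \eqref{eq:main} is a Benamou--Brenier formula for the original free Wasserstein distance. A Hamilton--Jacobi duality with polynomial potentials follows (Corollary \ref{cor:HJ}).

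The proof has three ingredients. The first rounds a modular channel to a joint realization, using the sign of an operator-valued semicircular element. This is a free relative of the rounding of semidefinite programs by polar parts of Gaussian matrices \cite{BKS16}. It loses a logarithmic factor, but only on one part of the cost, which we call the noise. The second is that along a Lipschitz curve the noise is summable over dyadic scales, which is just enough to absorb the logarithm. The third is that every divergence-free derivation extends to the generator of an automorphism group of a larger algebra (Theorem \ref{thm:flow}).

The closest precursor of this last result is Dabrowski's dilation theorem for Markov semigroups on tracial algebras \cite{Dab10}, which allows a derivation as antisymmetric part of the generator. We borrow his idea of constructing processes as states on a free product indexed by time. Our argument does not use his theorem, and it covers non-tracial states.

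In \eqref{eq:main}, the algebra and the operators may vary along the curve. The last section shows that this cannot be avoided: for invertible density matrices and fixed generating cost operators, curves of finite length stay in a unitary orbit. In particular, the dynamical distance found here is different from those of Carlen and Maas.

\subsection*{Notation}
A \emph{probability space} is a von Neumann algebra $M$ with a faithful normal state $\phi$. We write $L^2(M)$ for the GNS space, $\Omega$ for the cyclic vector, and $\Delta$, $J$, $(\sigma_t)$ for the modular objects. Inner products are linear in the second argument. For $x\in M$ let $\hat x=\Delta^{1/4}x\Omega$, so that $\norm{x}_\phi=\norm{\hat x}$ is the KMS norm. The vectors $\hat x$ with $x\in M_\sa$ are dense in $L^2_\sa(M)=\{\xi\mid J\xi=\xi\}$. If $b\in M$ is entire for $\sigma$, we put $\xi\cdot b=J\sigma_{-i/2}(b^\ast)J\xi$, so that $(a\Omega)\cdot b=ab\Omega$. Operators act on tuples entrywise, and tuples of vectors carry the Hilbert direct sum norm.

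If $\alpha$ is a point-norm continuous one-parameter automorphism group of a unital $C^\ast$-algebra, a state $\omega$ is a \emph{KMS state} if $\omega(ab)=\omega(b\alpha_{-i}(a))$ on a dense invariant $\ast$-subalgebra of entire elements. The KMS states form a weak$^\ast$ compact convex set. The GNS construction turns each of them into a probability space whose modular group extends $\alpha$ \cite[Section 5.3]{BR97}.

\section{Three static distances}

In this section, we define the three distances and collect their elementary properties.

For a contraction $T$ between Hilbert spaces, we define the \emph{noise} $n_T(\xi)=\norm{\xi}^2-\norm{T\xi}^2$ and
\begin{equation*}
q_T(\xi,\eta)^2=\norm{\xi}^2+\norm{\eta}^2-2\Re\langle\eta,T\xi\rangle=n_T(\xi)+\norm{T\xi-\eta}^2.
\end{equation*}
Then $q_T$ is a seminorm with $q_T(\xi,0)=\norm\xi$, $q_T(0,\eta)=\norm\eta$ and $q_T(\xi,\eta)=q_{T^\ast}(\eta,\xi)$.

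\begin{lemma}
If $T\colon H_0\to H_1$ and $S\colon H_1\to H_2$ are contractions and $\xi\in H_0$, $\eta\in H_1$, $\zeta\in H_2$, then
\begin{align}
q_{ST}(\xi,\zeta)&\leq q_T(\xi,\eta)+q_S(\eta,\zeta),\label{eq:triangle}\\
q_{ST}(\xi,\zeta)^2+n_T(\xi)+n_{S^\ast}(\zeta)&\leq 2q_T(\xi,\eta)^2+2q_S(\eta,\zeta)^2.\label{eq:midpoint}
\end{align}
\end{lemma}
\begin{proof}
The first inequality follows from
\begin{equation*}
q_{ST}(\xi,\zeta)^2=n_T(\xi)+q_S(T\xi,\zeta)^2\leq n_T(\xi)+\bigl(\norm{T\xi-\eta}+q_S(\eta,\zeta)\bigr)^2.
\end{equation*}
For the second, note that $q_{ST}(\xi,\zeta)^2=n_T(\xi)+n_{S^\ast}(\zeta)+\norm{T\xi-S^\ast\zeta}^2$ and bound the last term by $2\norm{T\xi-\eta}^2+2\norm{S^\ast\zeta-\eta}^2$.
\end{proof}

A \emph{channel} $\Phi\colon(M,\phi)\to(N,\psi)$ is a unital completely positive map with $\psi\circ\Phi=\phi$. It is automatically normal. The map $\hat x\mapsto\widehat{\Phi(x)}$ extends to a contraction $T_\Phi$ that intertwines the modular conjugations, and there is a dual channel $\Phi^\dagger$ with $T_{\Phi^\dagger}=T_\Phi^\ast$ \cite{AC82,Pet84}. We write $q_\Phi$ for $q_{T_\Phi}$. The channels form a compact convex set in the point-weak$^\ast$ topology, on which $q_\Phi(\xi,\eta)^2$ is continuous and affine.

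A \emph{Markov map} is a channel that intertwines the modular groups. In this case $T_\Phi(a\Omega)=\Phi(a)\Omega$, the dual is a Markov map, and $\psi(\Phi(a)b)=\phi(a\Phi^\dagger(b))$. An \emph{embedding} is a Markov map $\iota$ that is a $\ast$-homomorphism. We also write $\iota$ for the isometry $T_\iota$.

A \emph{coupling} of a family $(M_j,\phi_j)_{j\in I}$ is a family of embeddings $\iota_j$ into one probability space. Let $M_j^c$ be the $C^\ast$-algebra of elements with norm continuous modular orbit, and equip the full unital free product of the $M_j^c$ with the free product of the modular groups. Every coupling induces a KMS state on it with marginals $\phi_j$. Conversely, the GNS construction turns every such state into a coupling. We identify couplings that induce the same state.

\begin{lemma}\label{lem:couplings}
The couplings of $(M_j,\phi_j)_{j\in I}$ form a compact convex set on which the functions $\langle\iota_j\xi,\iota_k\eta\rangle$ are continuous and affine. If $j_0,\dots,j_n$ are distinct indices and a coupling is given for each pair of consecutive ones, then some coupling of the whole family restricts to all of them.
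\end{lemma}
\begin{proof}
The first claim is clear for $\xi\in M_j^c\Omega$, $\eta\in M_k^c\Omega$ and follows in general by uniform approximation. For the second, if $M$ is embedded in $N_1$ and $N_2$, then the amalgamated free product $N_1\ast_MN_2$ with respect to the state-preserving conditional expectations is a probability space in which $N_1$ and $N_2$ are embedded \cite{Ued99}. Iterate this construction and add the remaining algebras as tensor factors.
\end{proof}

\begin{definition}[Static distances]
A \emph{random vector} is a triple $X=(M,\phi,\xi)$ consisting of a probability space and $\xi\in L^2_\sa(M)^d$. If $Y=(N,\psi,\eta)$ is another one, let
\begin{align*}
\WD(X,Y)&=\min\{q_\Phi(\xi,\eta)\mid\Phi\colon M\to N\text{ channel}\},\\
\WM(X,Y)&=\min\{q_\Phi(\xi,\eta)\mid\Phi\colon M\to N\text{ Markov map}\},\\
\WB(X,Y)&=\min\{\norm{\iota\xi-\kappa\eta}\mid(\iota,\kappa)\text{ coupling of $M$ and $N$}\}.
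\end{align*}
\end{definition}

The minima exist by compactness. Since $\norm{\iota\xi-\kappa\eta}=q_{\kappa^\dagger\circ\iota}(\xi,\eta)$, we have $\WD\leq\WM\leq\WB$. By \eqref{eq:triangle} and Lemma \ref{lem:couplings}, all three are pseudometrics.

\begin{remark}
A density operator $\rho$ on $H$ with support $p$ and cost operators $x_1,\dots,x_d$ define the random vector $(\mathbb B(pH),\tr(\rho\,\cdot),(\rho^{1/4}x_k\rho^{1/4})_k)$. This includes unbounded cost operators with finite second moments in the sense of \cite{Wir25}. On such random vectors, $\WD$ is the divergence studied there. Indeed, if $\rho'$ has support $p'$, a normal unital completely positive map $\Phi$ on $\mathbb B(H)$ with $\Phi_\ast(\rho')=\rho$ compresses to a channel $\mathbb B(pH)\to\mathbb B(p'H)$ with the same cost. Every channel $\Psi$ arises in this way, namely from $a\mapsto\Psi(pap)+\tr(\rho a)(1-p')$.

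Duvenhage's modular distance uses the GNS norm. It corresponds to $\WM$ with $\xi_k=(\frac{1+\Delta}{2})^{1/2}x_k\Omega$.

An embedding maps a tracial probability space into the centralizer. Hence $\WB$ is the distance of \cite{BV01} for bounded tuples in tracial algebras. The maps $\kappa^\dagger\circ\iota$ are the factorizable maps of \cite{AD06}. Since there are non-factorizable unital trace-preserving channels on matrix algebras \cite{HM11}, the Hahn--Banach theorem gives $\WM\neq\WB$; compare \cite{GJNS22}.
\end{remark}

\section{Length of curves}

In this section, we show that the three distances have the same rectifiable curves, with the same lengths (Theorem \ref{thm:length}).

We first compare a channel $\Phi$ with its rotations $\Phi_r=\sigma_{-r}\circ\Phi\circ\sigma_r$. The analytic function in the next proof is the one behind the integral representation of the cost in \cite{Wir25}.

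\begin{lemma}\label{lem:harnack}
If $\Phi\colon M\to N$ is a channel, $T=T_\Phi$, $\xi\in L^2_\sa(M)^d$ and $\eta\in L^2_\sa(N)^d$, then
\begin{equation*}
q_{\Phi_r}(\xi,\eta)\leq\norm{T\xi-\eta}+e^{\pi\abs r}n_T(\xi)^{1/2}
\end{equation*}
for all $r\in\mathbb R$.
\end{lemma}
\begin{proof}
We claim that $q_{\Phi_r}(\xi,\eta)\leq e^{\pi\abs r}q_\Phi(\xi,\eta)$ for all such $\xi$ and $\eta$. By density we may assume that both have compact spectral support for $\log\Delta$. Then
\begin{equation*}
F(z)=\langle\Delta^{i\bar z}\eta,T\Delta^{iz}\xi\rangle
\end{equation*}
is entire, bounded on horizontal strips and real on $\mathbb R$. By the Kadison--Schwarz inequality, $V\colon a\Omega\mapsto\Phi(a)\Omega$ extends to a contraction. Since $M\Omega$ is a core for $\Delta^{1/4}$, we have $F(r-i/4)=\langle\Delta^{ir}\eta,V\Delta^{ir}\xi\rangle$. Reflection and the three lines theorem give $\abs{F(z)}\leq\norm\xi\norm\eta$ for $\abs{\Im z}\leq1/4$.

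Hence $\norm\xi^2+\norm\eta^2-2\Re F$ is a nonnegative harmonic function on this strip, and its value at $r\in\mathbb R$ is $q_{\Phi_r}(\xi,\eta)^2$. The map $z\mapsto e^{2\pi z}$ takes the open strip onto the right half-plane, and Harnack's inequality proves the claim.

Now apply the claim to the pair $(\xi,T\xi)$ and use $q_{\Phi_r}(\xi,\eta)\leq q_{\Phi_r}(\xi,T\xi)+\norm{T\xi-\eta}$.
\end{proof}

\begin{proposition}[Rounding]\label{prop:rounding}
Let $\Phi\colon(M,\phi)\to(N,\psi)$ be a Markov map and $T=T_\Phi$. There is a coupling $(\iota,\kappa)$ of $M$ and $N$ such that
\begin{equation*}
\norm{\iota\xi-\kappa T\xi}^2\leq2(1+\log K)\,n_T(\xi)+\frac2K\norm\xi^2
\end{equation*}
for all finite tuples $\xi$ in $L^2(M)$ and all integers $K\geq1$. In particular, for integers $k\geq1$,
\begin{equation}\label{eq:rounding}
\norm{\iota\xi-\kappa T\xi}^2\leq7k\,n_T(\xi)+2\cdot8^{-k}\norm\xi^2.
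\end{equation}
\end{proposition}
\begin{proof}
Let $A=M\oplus N$, $\omega=\frac12(\phi\oplus\psi)$ and $\Lambda(a\oplus b)=\Phi^\dagger(b)\oplus\Phi(a)$. Then $\Lambda$ is a Markov map on $A$ with $\omega(\Lambda(a)b)=\omega(a\Lambda(b))$ for $a,b\in A$.

We use the $A$-valued semicircular element with covariance $\Lambda$ \cite{Shl99}. Let $\mathcal E$ be the $C^\ast$-correspondence over $A$ generated by a vector $\zeta$ with $\langle\zeta,a\zeta\rangle_A=\Lambda(a)$. On the Fock module $A\oplus\mathcal E\oplus\mathcal E^{\otimes2}\oplus\cdots$, let $s$ be the sum of the creation and annihilation operators of $\zeta$, and let $\mathbb E=\langle1,\cdot\,1\rangle_A$. For a word $w$ in $s$ and elements of $A$,
\begin{equation*}
\mathbb E(sw)=\sum_{w=w'sw''}\Lambda(\mathbb Ew')\,\mathbb Ew'',\qquad\mathbb E(ws)=\sum_{w=w'sw''}\mathbb Ew'\,\Lambda(\mathbb Ew'').
\end{equation*}
Thus $\tilde\omega=\omega\circ\mathbb E$ satisfies $\tilde\omega(sw)=\tilde\omega(ws)$. It also satisfies $\tilde\omega(aw)=\tilde\omega(w\sigma_{-i}(a))$ for entire $a\in A$. The maps $a\zeta b\mapsto\sigma_t(a)\zeta\sigma_t(b)$ induce automorphisms of $C^\ast(A^c,s)$ that extend $\sigma_t$ and fix $s$, and we have just checked on generators that $\tilde\omega$ is a KMS state for them. We obtain a probability space $(\tilde A,\tilde\omega)$ in which $A$ is embedded and whose centralizer contains $s$.

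Let $U_k$ be the polynomials with $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. Since $\Lambda(1)=1$, their recursion gives $U_k(s)1=\zeta^{\otimes k}$. Hence
\begin{equation}\label{eq:chebyshev}
\tilde\omega(bU_k(s)aU_l(s))=\delta_{kl}\,\omega(b\Lambda^k(a))
\end{equation}
for $a,b\in A$. In particular, $s$ has the semicircle distribution, so $u=\operatorname{sgn}(s)$ is a self-adjoint unitary in the centralizer. Its orthonormal expansion is $u\Omega=\sum_{m\geq1}c_mU_{2m-1}(s)\Omega$, where
\begin{equation*}
\abs{c_m}=\frac4\pi\left\lvert\int_0^{\pi/2}\sin(2m\theta)\sin\theta\,d\theta\right\rvert=\frac{8m}{\pi(4m^2-1)}\leq\frac1m,\qquad\sum_{m\geq1}c_m^2=1.
\end{equation*}

Let $p=0\oplus1$. From $\Lambda(p)=1-p$ we get $p\zeta=\zeta(1-p)$. Hence $2p-1$ anticommutes with $s$ and therefore with $u$, that is, $u(1-p)u=p$. It follows that
\begin{equation*}
\iota(a)=u(a\oplus0)u,\qquad\kappa(b)=0\oplus b
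\end{equation*}
are embeddings of $M$ and $N$ into $(p\tilde Ap,2\tilde\omega)$. For entire $b\in A$ we may insert the expansion of $u\Omega$ into $\tilde\omega(buau)=\langle(u\Omega)\cdot b^\ast,au\Omega\rangle$, and \eqref{eq:chebyshev} yields
\begin{equation*}
\kappa^\ast\iota=\sum_{m\geq1}c_m^2\,T(T^\ast T)^{m-1}.
\end{equation*}
Since $1+\lambda-2\lambda^m\leq2\min\{1,m(1-\lambda)\}$ for $\lambda\in[0,1]$, we conclude that
\begin{equation*}
\norm{\iota\xi-\kappa T\xi}^2=\sum_{m\geq1}c_m^2\langle\xi,(1+T^\ast T-2(T^\ast T)^m)\xi\rangle\leq\sum_{m\leq K}\frac{2n_T(\xi)}{m}+\sum_{m>K}\frac{2\norm\xi^2}{m^2}.
\end{equation*}
This proves the first bound, and \eqref{eq:rounding} follows with $K=8^k$.
\end{proof}

The next lemma shows that optimal channels along a Lipschitz curve have little noise. For $k\geq1$, let $I_k$ be the set of the $2^k$ pairs $(s,t)$ of neighboring points of $2^{-k}\mathbb Z\cap[0,1]$, ordered so that $2^ks$ is even.

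\begin{lemma}\label{lem:noise}
Let $W$ be $\WD$ or $\WM$, and let $X_t=(M_t,\phi_t,\xi_t)$, $t\in[0,1]$, be random vectors with $W(X_s,X_t)\leq L\abs{s-t}$. For $(s,t)\in I_k$ let $\Phi_{st}\colon M_s\to M_t$ be optimal for $W$ and let $n_{st}$ be its noise at $\xi_s$. Then the numbers $N_k=2^k\sum_{(s,t)\in I_k}n_{st}$ satisfy $\sum_{k\geq1}N_k\leq2L^2$.
\end{lemma}
\begin{proof}
Let $E_k=2^k\sum_{j<2^k}W(X_{j2^{-k}},X_{(j+1)2^{-k}})^2$ for $k\geq0$, so that $0\leq E_k\leq L^2$. If $2^kt$ is odd and $s$, $s'$ are the neighbors of $t$, then \eqref{eq:midpoint}, applied to $\Phi_{s't}^\dagger\circ\Phi_{st}$, gives
\begin{equation*}
n_{st}+n_{s't}\leq2W(X_s,X_t)^2+2W(X_{s'},X_t)^2-W(X_s,X_{s'})^2.
\end{equation*}
Summing over $t$ yields $N_k\leq2(E_k-E_{k-1})$.
\end{proof}

\begin{theorem}[Equality of lengths]\label{thm:length}
Let $X_t=(M_t,\phi_t,\xi_t)$, $t\in[0,1]$, be random vectors and let $\ell\colon[0,1]\to\mathbb R$ be continuous and nondecreasing. The following are equivalent.
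\begin{enumerate}
\item[(i)] $\WD(X_s,X_t)\leq\ell(t)-\ell(s)$ for all $s\leq t$.
\item[(ii)] $\WM(X_s,X_t)\leq\ell(t)-\ell(s)$ for all $s\leq t$.
\item[(iii)] $\WB(X_s,X_t)\leq\ell(t)-\ell(s)$ for all $s\leq t$.
\item[(iv)] There is a coupling $(\iota_t)_{t\in[0,1]}$ with $\norm{\iota_t\xi_t-\iota_s\xi_s}\leq\ell(t)-\ell(s)$ for all $s\leq t$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first two implications, we can restrict to a subinterval and reparametrize by a right inverse of $\ell$. So we may assume $\ell(t)=Lt$ and only need to bound the distance between $X_0$ and $X_1$.

(i)$\implies$(ii): Apply Lemma \ref{lem:noise} to $\WD$. Let $\Psi^k\colon M_0\to M_1$ be the composition of the channels $\Phi_{st}$ (if $s<t$) and $\Phi_{st}^\dagger$ (if $t<s$) for $(s,t)\in I_k$. Rotation commutes with compositions and duals. By \eqref{eq:triangle}, Lemma \ref{lem:harnack} and the Cauchy--Schwarz inequality,
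\begin{equation*}
q_{\Psi^k_r}(\xi_0,\xi_1)\leq\sum_{(s,t)\in I_k}\bigl(2^{-k}L+e^{\pi\abs r}n_{st}^{1/2}\bigr)\leq L+e^{\pi\abs r}N_k^{1/2}.
\end{equation*}
As $N_k\to0$, every cluster point $\Psi$ of $(\Psi^k)$ satisfies $q_{\Psi_r}(\xi_0,\xi_1)\leq L$ for all $r\in\mathbb R$. The channels with this property thus form a nonempty compact convex set that is invariant under rotations. By the Markov--Kakutani theorem it contains a fixed point, which is a Markov map.

(ii)$\implies$(iii): Apply Lemma \ref{lem:noise} to $\WM$. We have $\norm{\xi_t}\leq C:=\norm{\xi_0}+L$. Rounding each $\Phi_{st}$ according to \eqref{eq:rounding}, we obtain
\begin{equation*}
\WB(X_0,X_1)\leq\sum_{(s,t)\in I_k}\Bigl(2^{-k}L+(7kn_{st}+2\cdot8^{-k}C^2)^{1/2}\Bigr)\leq L+(7kN_k+2^{1-k}C^2)^{1/2}.
\end{equation*}
Since $\sum_kN_k<\infty$ and $\sum_k1/k=\infty$, we have $\liminf_kkN_k=0$.

(iii)$\implies$(iv): For finitely many times, glue optimal couplings of consecutive ones by Lemma \ref{lem:couplings}. The claim follows from the compactness of the set of couplings.

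The implication (iv)$\implies$(i) is clear.
\end{proof}

\begin{corollary}
The distance $\WB(X,Y)$ is the minimal $\WD$-length of a $\WD$-continuous curve of random vectors from $X$ to $Y$.
\end{corollary}
\begin{proof}
For the lower bound on the length, take the arc length function as $\ell$. If $(\iota,\kappa)$ is an optimal coupling, the bound is attained by the curve $(1-t)\iota\xi+t\kappa\eta$, whose endpoints have distance zero from $X$ and $Y$.
\end{proof}

\section{Integration of derivations}

In this section, we show that divergence-free derivations generate flows once the algebra is enlarged (Theorem \ref{thm:flow}). This is a multiplicative counterpart of Naimark's theorem on self-adjoint extensions in a larger Hilbert space.

\begin{definition}[Divergence-free derivation]
Let $(M,\phi)$ be a probability space and $\mathcal B\subset M$ a weak$^\ast$ dense unital $\ast$-subalgebra of entire elements that is invariant under all $\sigma_z$, $z\in\mathbb C$. A linear map $\delta\colon\mathcal B\to\bigcap_z\dom(\Delta^z)$ is a \emph{divergence-free derivation} if, for all $a,b\in\mathcal B$ and $z\in\mathbb C$,
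\begin{enumerate}
\item[(D1)] $\delta(ab)=a\delta(b)+\delta(a)\cdot b$,
\item[(D2)] $\delta(\sigma_z(a))=\Delta^{iz}\delta(a)$ and $\delta(a^\ast)=J\Delta^{1/2}\delta(a)$,
\item[(D3)] $\langle\Omega,\delta(a)\rangle=0$.
\end{enumerate}
\end{definition}

We view $\delta$ as an operator in $L^2(M)$ with domain $\mathcal B\Omega$. By (D2) it commutes with $J$. The identity $\langle\Omega,(J\Delta^{1/2}\eta)\cdot b\rangle=\langle\eta,b\Omega\rangle$ holds for $\eta\in M\Omega$ and hence for $\eta\in\dom(\Delta^{1/2})$. Therefore
\begin{equation}\label{eq:skew}
\langle a\Omega,\delta(b)\rangle+\langle\delta(a),b\Omega\rangle=\langle\Omega,\delta(a^\ast b)\rangle=0.
\end{equation}
Thus $\delta$ is skew-symmetric and in particular closable. If a map with the properties (D1)--(D3) is initially defined on a $\ast$-algebra that has $\mathcal B$ as a quotient, the same computation shows that it descends to $\mathcal B$.

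We need the main theorem of \cite{Wir24}, applied to the Tomita algebra $\mathcal B\Omega$ and the normal Tomita bimodule $\bigcap_z\dom(\Delta^z)$. In this case it reads as follows.

\begin{proposition}[Wirth]
If $\delta$ is closable and satisfies \textup{(D1)} and \textup{(D2)}, then there are normal completely positive contractions $\Phi_s$ on $M$ such that $\exp(-s\delta^\ast\bar\delta)a\Omega=\Phi_s(a)\Omega$ for all $a\in M$ and $s\geq0$.
\end{proposition}

Taking the Laplace transform, we see that $(1+\delta^\ast\bar\delta)^{-1}$ is also induced by a completely positive map on $M$. These maps do not distinguish $\delta$ from $-\delta$. We recover the direction by passing to $2\times2$ matrices. For the rest of this section, $\delta$ is a divergence-free derivation.

\begin{lemma}\label{lem:euler}
For $h>0$ there is a Markov map on $M$ whose associated contraction $T_h$ satisfies
\begin{equation*}
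q_{T_h}(\xi,\xi)^2\leq8h^2\norm{\delta\xi}^2\qquad\text{and}\qquad T_h\xi=\xi+h\delta\xi+o(h)\text{ as }h\to0
\end{equation*}
for every $\xi\in\dom(\delta)$.
\end{lemma}
\begin{proof}
Let $B=2h\bar\delta$ and $G_m=(1+(B+im)^\ast(B+im))^{-1}$ for $m\in\{-1,0,1\}$. We define
\begin{equation*}
T_h=G_0+\frac1{2i}(G_1-G_{-1}).
\end{equation*}
Equip $M_2(M)$ with the product of $\phi$ and the normalized trace. The map
\begin{equation*}
[a_{jk}]\mapsto[2h\delta(a_{jk})+i(j-k)a_{jk}\Omega]
\end{equation*}
is a divergence-free derivation on $M_2(\mathcal B)$. Hence $[\xi_{jk}]\mapsto[G_{j-k}\xi_{jk}]$ is induced by a completely positive map $\Psi$ on $M_2(M)$. With $w=2^{-1/2}(1,i)^{\mathsf T}$, the operator $T_h$ is induced by the completely positive map $a\mapsto w^\ast\Psi\left(\begin{smallmatrix}a&a\\a&a\end{smallmatrix}\right)w$. This is a Markov map because $T_h\Omega=T_h^\ast\Omega=\Omega$ and $T_h$ commutes with $\Delta^{it}$. As the $G_m$ are self-adjoint,
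\begin{equation*}
q_{T_h}(\xi,\xi)^2=2\langle\xi,(1-G_0)\xi\rangle\leq2\norm{B\xi}^2=8h^2\norm{\delta\xi}^2.
\end{equation*}

The operators $Z_m=(BG_m)^\ast$ have norm at most $2$ and equal $-2hG_m\delta$ on $\dom(\delta)$, so $Z_m\to0$ strongly as $h\to0$. For $\xi\in\dom(\delta)$ and $\eta\in L^2(M)$, skew-symmetry gives
\begin{align*}
\langle\eta,\xi\rangle&=\langle G_m\eta,\xi\rangle+\langle(B+im)G_m\eta,(B+im)\xi\rangle\\
&=\langle\eta,(1+m^2)G_m\xi-4imh\,G_m\delta\xi+2hZ_m\delta\xi\rangle.
\end{align*}
This shows first that $G_m\to(1+m^2)^{-1}$ strongly, and then that
\begin{equation*}
G_m\xi=\frac{\xi}{1+m^2}+\frac{4imh}{(1+m^2)^2}\,\delta\xi+o(h).
\end{equation*}
The expansion of $T_h\xi$ follows.
\end{proof}

Rounding $T_h$ directly could cause an error of order $h\abs{\log h}^{1/2}$. We round a suitable power instead.

\begin{proposition}\label{prop:step}
For every finite tuple $\xi$ in $\dom(\delta)$ and every $\epsilon>0$, there are $h\in(0,\epsilon)$ and a coupling $(\iota,\kappa)$ of two copies of $M$ such that $\norm{\iota\xi-\kappa(\xi+h\delta\xi)}\leq\epsilon h$.
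\end{proposition}
\begin{proof}
Given an integer $m\geq1$, choose $K$ with $\sum_{k=m}^K1/k\geq m$. Let $\tau=2^{-K}$, and for $0\leq k\leq K$ let $S_k=(T_\tau)^{2^{K-k}}$ and $E_k=4^kq_{S_k}(\xi,\xi)^2$. Since $S_{k-1}=S_k^2$, inequality \eqref{eq:midpoint} gives $4^kn_{S_k}(\xi)\leq4(E_k-E_{k-1})$. Thus
\begin{equation*}
\sum_{k=1}^K4^kn_{S_k}(\xi)\leq4E_K\leq32\norm{\delta\xi}^2,
\end{equation*}
and there is $k\in[m,K]$ with $k4^kn_{S_k}(\xi)\leq32\norm{\delta\xi}^2/m$. Let $h=2^{-k}$. By \eqref{eq:rounding}, there is a coupling with
\begin{equation*}
h^{-2}\norm{\iota\xi-\kappa S_k\xi}^2\leq\frac{224}{m}\norm{\delta\xi}^2+2^{1-m}\norm\xi^2.
\end{equation*}

It remains to estimate
\begin{equation*}
S_k\xi-\xi-h\delta\xi=\sum_{0\leq j<h/\tau}T_\tau^j(T_\tau\xi-\xi-\tau\delta\xi)+\tau\sum_{0\leq j<h/\tau}(T_\tau^j-1)\delta\xi.
\end{equation*}
For every tuple $\eta$ in $\dom(\delta)$ we have $\norm{(T_\tau^j-1)\eta}\leq jq_{T_\tau}(\eta,\eta)\leq3j\tau\norm{\delta\eta}$. Hence
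\begin{equation*}
h^{-1}\norm{S_k\xi-\xi-h\delta\xi}\leq\tau^{-1}\norm{T_\tau\xi-\xi-\tau\delta\xi}+2\norm{\delta\xi-\eta}+3h\norm{\delta\eta}.
\end{equation*}
Since $\tau\leq h\leq2^{-m}$, the claim follows by first choosing $\eta$ close to $\delta\xi$ and then $m$ large.
\end{proof}

\begin{theorem}[Flow of a derivation]\label{thm:flow}
Let $\delta$ be a divergence-free derivation on $(M,\phi)$. Then $M$ embeds into a probability space $(\tilde M,\tilde\phi)$ with a point-weak$^\ast$ continuous group $(\beta_t)_{t\in\mathbb R}$ of state-preserving automorphisms such that
\begin{equation*}
\frac{d}{dt}\Big|_{t=0}\beta_t(a)\Omega=\delta(a)
\end{equation*}
in $L^2(\tilde M)$ for all $a\in\mathcal B$, and $\tilde M$ is generated by the algebras $\beta_t(M)$.
\end{theorem}
\begin{proof}
Let $\mathcal C$ be the set of couplings $(\iota_t)_{t\in\mathbb R}$ of copies of $M$ such that
\begin{equation}\label{eq:ode}
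\norm{\iota_{s+r}\xi-\iota_s\xi-r\iota_s\delta\xi}\leq2r\norm{\delta\xi-\eta}+r^2\norm{\delta\eta}
\end{equation}
for all $s\in\mathbb R$, $r>0$ and $\xi,\eta\in\dom(\delta)$. This set is compact, convex and invariant under translations of the index.

To see that $\mathcal C\neq\emptyset$, it suffices by compactness to satisfy finitely many of the inequalities \eqref{eq:ode} up to an arbitrarily small error. Apply Proposition \ref{prop:step} to the tuple of all vectors $\xi$, $\eta$ that occur in them, and glue copies of the resulting coupling. This gives embeddings $\iota^j$, for $j$ in an arbitrarily long interval of integers, such that $\norm{\iota^{j+1}\zeta-\iota^j\zeta-h\iota^j\delta\zeta}\leq\epsilon h$ for each of these vectors $\zeta$. For $i\leq j$ and $r'=(j-i)h$, it follows that
\begin{equation*}
\norm{\iota^j\delta\xi-\iota^i\delta\xi}\leq2\norm{\delta\xi-\eta}+r'(\norm{\delta\eta}+\epsilon).
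\end{equation*}
Summing the increments of $\iota^j\xi$ then gives
\begin{equation*}
\norm{\iota^j\xi-\iota^i\xi-r'\iota^i\delta\xi}\leq r'\bigl(\epsilon+2\norm{\delta\xi-\eta}+r'(\norm{\delta\eta}+\epsilon)\bigr).
\end{equation*}
Put $\iota_t=\iota^{\lfloor t/h\rfloor}$ for the finitely many relevant times and $\iota_t=\iota^0$ otherwise. The chosen inequalities hold up to an error that tends to zero with $\epsilon$.

By the Markov--Kakutani theorem, $\mathcal C$ contains a translation invariant coupling. On the algebra $\tilde M$ that it generates, there are state-preserving automorphisms $\beta_t$ with $\beta_t\circ\iota_s=\iota_{s+t}$. Taking $\eta=0$ in \eqref{eq:ode} shows that $t\mapsto\iota_t\xi$ is continuous for $\xi\in\dom(\delta)$, and hence for all $\xi\in L^2(M)$. Thus $t\mapsto\iota_t(a)$ is strongly continuous for every $a\in M$, and $\beta$ is continuous. Taking $\eta$ close to $\delta\xi$ shows that $\iota_0\delta\xi$ is the right derivative of $\iota_t\xi$ at $0$, which for a unitary group is the derivative. Finally, identify $M$ with $\iota_0(M)$.
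\end{proof}

\section{Superposition principle and Benamou--Brenier formula}

In this section, we introduce the continuity equation and prove our main results (Theorems \ref{thm:superposition} and \ref{thm:BB}). We fix $R>0$ and write $M^d_R$ for the set of $x\in M_\sa^d$ with $\norm{x_k}\leq R$ for all $k$.

For non-tracial states, the law of a tuple has to record its modular orbit. Let $\mathcal S$ be the space of functions on $\mathbb R$ whose Fourier transform lies in $C_c^\infty(\mathbb R)$. Let $\mathcal P$ be the free unital $\ast$-algebra on symbols $X_k(f)$, where $1\leq k\leq d$ and $f\in\mathcal S$, that are linear in $f$ and satisfy $X_k(f)^\ast=X_k(\bar f)$. For $x\in M_\sa^d$, the evaluation $P\mapsto P(x)$ is given by
\begin{equation*}
X_k(f)\mapsto\sigma_f(x_k):=\int_{\mathbb R}f(s)\sigma_s(x_k)\,ds.
\end{equation*}
With $\alpha_z(X_k(f))=X_k(f(\cdot-z))$, we have $(\alpha_zP)(x)=\sigma_z(P(x))$ for all $z\in\mathbb C$. We fix $e\in\mathcal S$ with $e\geq0$ and $\int e=1$, and put $e_n(s)=ne(ns)$.

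\begin{definition}[Law]
The \emph{law} of $x\in M_R^d$ is the functional $P\mapsto\phi(P(x))$ on $\mathcal P$. We write $\Sigma_R$ for the set of all such laws, with the topology of pointwise convergence.
\end{definition}

Let $A_R$ be the separated completion of $\mathcal P$ for the seminorm $\sup_x\norm{P(x)}$, where $x$ runs through $M_R^d$ for all probability spaces. It is a separable $C^\ast$-algebra on which $(\alpha_t)$ acts continuously.

\begin{lemma}\label{lem:laws}
The set $\Sigma_R$ is the set of KMS states of $A_R$. For $\mu\in\Sigma_R$, the GNS representation of $\mu$ is the evaluation at a tuple $x^\mu\in(M_\mu)_R^d$, where $M_\mu$ is the von Neumann algebra it generates.
\end{lemma}
\begin{proof}
Laws are clearly KMS states. Let $\pi$ be the GNS representation of a KMS state $\mu$, and let $x_k^\mu$ be a weak$^\ast$ cluster point of $(\pi(X_k(e_n)))_n$. It is self-adjoint with norm at most $R$. Since $\sigma_f(\pi(X_k(e_n)))=\pi(X_k(f\ast e_n))\to\pi(X_k(f))$ and $\sigma_f$ is normal, $\sigma_f(x_k^\mu)=\pi(X_k(f))$.
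\end{proof}

We write $L^2(\mu)$ for $L^2(M_\mu)$ and identify $\mu$ with the random vector $\hat x^\mu$. If $x\in M_R^d$ has law $\mu$, then $P(x^\mu)\mapsto P(x)$ extends to an embedding $j_x\colon M_\mu\to M$ that maps $x^\mu$ to $x$. In particular, the three distances between bounded tuples depend only on their laws.

\begin{lemma}\label{lem:gradient}
For $P\in\mathcal P$ and $x\in M_R^d$, there is a unique bounded operator $dP(x)\colon L^2(M)^d\to L^2(M)$ such that $dP(x)\hat y=\frac{d}{d\epsilon}\big|_{\epsilon=0}P(x+\epsilon y)\Omega$ for all $y\in M_\sa^d$. Moreover:
\begin{enumerate}
\item[(a)] For $v\in L^2_\sa(M)^d$, the map $P\mapsto dP(x)v$ takes values in $\bigcap_z\dom(\Delta^z)$ and satisfies \textup{(D1)} and \textup{(D2)}, where $\mathcal P$ carries the group $\alpha$ and acts by evaluation at $x$.
\item[(b)] The \emph{gradient} $\nabla P(x):=dP(x)^\ast\Omega$ equals $Q(x)\Omega$ for some $Q\in A_R^d$ that depends only on $P$.
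\item[(c)] For $Q\in A_R$, the map $x\mapsto Q(x)\Omega$ is continuous on $(M_R^d,\norm\cdot_\phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Shifting the contour gives $\sigma_f(y)\Omega=K_f\hat y$ with the bounded operator $K_f=\int f(s-i/4)\Delta^{is}\,ds$. For a monomial $P$ we therefore have
\begin{equation}\label{eq:differential}
dP(x)v=\sum_{P=P'X_k(f)P''}P'(x)(K_fv_k)\cdot P''(x).
\end{equation}
The norm of this operator is bounded in terms of $P$ and $R$. Integration along segments gives (c) for $Q\in\mathcal P$, and the general case follows by uniform approximation.

Part (a) is clear for $v=\hat y$. It extends to all $v$ because $\Delta^{iz}$ and $J\Delta^{1/2}$ are closed.

The summand in \eqref{eq:differential} contributes $K_f^\ast(P'^\ast\alpha_{-i}(P''^\ast))(x)\Omega$ to the $k$-th entry of the gradient. Since $K_f^\ast=\int g(s)\Delta^{is}\,ds$ for some $g\in L^1(\mathbb R)$ and $\int g(s)\alpha_s\,ds$ acts on $A_R$, this proves (b).
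\end{proof}

We put $\nabla P(\mu)=\nabla P(x^\mu)$. This tuple lies in $L^2_\sa(\mu)^d$ if $P=P^\ast$. By (b), $\nabla P(x)=j_x\nabla P(\mu)$ if $x$ has law $\mu$, and $\norm{\nabla P(\mu)}^2$ is continuous and affine in $\mu$.

\begin{definition}[Continuity equation]
Let $(\mu_t)_{t\in[0,1]}$ be a curve in $\Sigma_R$ and let $v_t\in L^2_\sa(\mu_t)^d$. Suppose that $t\mapsto\langle Q(x^{\mu_t})\Omega,v_t\rangle$ is measurable for all $Q\in A_R^d$ and that $\int_0^1\norm{v_t}^2\,dt<\infty$. We say that $(\mu_t,v_t)$ \emph{solves the continuity equation} if
\begin{equation*}
\mu_t(P)-\mu_s(P)=\int_s^t\langle\nabla P(\mu_r),v_r\rangle\,dr
\end{equation*}
for all $P\in\mathcal P$ and $0\leq s\leq t\leq1$.
\end{definition}

\begin{lemma}\label{lem:chain}
Let $x_t\in M_R^d$ have law $\mu_t$, and suppose that $t\mapsto\hat x_t$ is absolutely continuous with square integrable derivative. Then $\mu_t$ and $v_t=j_{x_t}^\ast\frac{d}{dt}\hat x_t$ solve the continuity equation.
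\end{lemma}
\begin{proof}
We have $\mu_t(P)-\mu_s(P)=\int_0^1\langle\nabla P(x_s+\theta(x_t-x_s)),\hat x_t-\hat x_s\rangle\,d\theta$. By Lemma \ref{lem:gradient}, $t\mapsto\mu_t(P)$ is absolutely continuous with derivative $\langle\nabla P(x_t),\frac{d}{dt}\hat x_t\rangle=\langle\nabla P(\mu_t),v_t\rangle$ almost everywhere. Measurability of $v$ follows from part (c) of that lemma.
\end{proof}

\begin{theorem}[Superposition principle]\label{thm:superposition}
Let $(\mu_t,v_t)$ solve the continuity equation. Then there are a probability space $(M,\phi)$ and tuples $x_t\in M_R^d$ with law $\mu_t$, for all $t\in[0,1]$, such that $t\mapsto\hat x_t$ is absolutely continuous and
\begin{equation*}
\frac{d}{dt}\hat x_t=j_{x_t}v_t
\end{equation*}
for almost every $t$.
\end{theorem}
\begin{proof}
\emph{Step 1: The space-time derivation.} Extend the solution to the circle $\mathbb T=\mathbb R/2\mathbb Z$ by $\mu_{2-t}=\mu_t$ and $v_{2-t}=-v_t$. The formula $\psi(f\otimes Q)=\int_{\mathbb T}f(\theta)\mu_\theta(Q)\,d\theta$, with normalized Haar measure, defines a KMS state on $C(\mathbb T)\otimes A_R$ for $\mathrm{id}\otimes\alpha$. Let $(N,\psi)$ be the associated probability space. Its center contains $L^\infty(\mathbb T)$.

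The fields $f(\theta)P(x^{\mu_\theta})\Omega$ are total in $\int_{\mathbb T}^\oplus L^2(\mu_\theta)\,d\theta$, so this direct integral is $L^2(N)$. Evaluating on these fields shows that $\Delta^{is}$ and $J$ act fiberwise. In particular, $v\in L^2_\sa(N)^d$. By Lemma \ref{lem:laws} there is $x\in N_R^d$ with $P(x)=1\otimes P$, and by \eqref{eq:differential} the operator $dP(x)$ acts fiberwise as well. For a trigonometric polynomial $f$ and $P\in\mathcal P$ let
\begin{equation*}
\delta(f\otimes P)=f'P(x)\Omega+f\,dP(x)v.
\end{equation*}
Properties (D1) and (D2) follow from Lemma \ref{lem:gradient}, and the continuity equation gives
\begin{equation*}
\langle\Omega,\delta(f\otimes P)\rangle=\int_{\mathbb T}\frac{d}{d\theta}\bigl(f(\theta)\mu_\theta(P)\bigr)\,d\theta=0.
\end{equation*}
By \eqref{eq:skew}, $\delta$ descends to a divergence-free derivation on the span of the elements $fP(x)$.

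Let $(\tilde N,\tilde\psi)$ and $\beta$ be given by Theorem \ref{thm:flow}. Then $\tilde N$ has separable predual. Let $D\supset\delta$ be the generator of the unitary group that implements $\beta$. For $P_n=X_k(e_n(\cdot+i/4))$ we have
\begin{equation*}
P_n(x)\Omega=\int e_n(s)\Delta^{is}\hat x_k\,ds\to\hat x_k,\qquad\delta(1\otimes P_n)=\int e_n(s)\Delta^{is}v_k\,ds\to v_k.
\end{equation*}
Since $D$ is closed, $D\hat x=v$.

\emph{Step 2: Splitting off the time variable.} The unitary $u(\theta)=e^{i\pi\theta}$ satisfies $Du\Omega=i\pi u\Omega$, so $\beta_t(u)=e^{i\pi t}u$. Hence $\beta_t(f)=f(\cdot+t)$ for $f\in L^\infty(\mathbb T)$. Moreover, $u$ commutes with every $\beta_t(N)$, so $L^\infty(\mathbb T)$ is central in $\tilde N$.

For $t\in\mathbb R$ and $n\in\mathbb Z$, let $z_{t,n}$ be the indicator function of $\{\theta\in[0,2)\mid\theta+t-2n\in[0,2)\}$. For fixed $t$, these functions form a central partition of unity. Put
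\begin{equation*}
\gamma_t(a)=\sum_{n\in\mathbb Z}z_{t,n}\,\beta_{t-2n}(a).
\end{equation*}
The identities $z_{s,m}\beta_s(z_{t,n})=z_{s,m}z_{s+t,m+n}$ and $\sum_n\beta_{-t}(z_{t,n})=1$ show that $\gamma$ is a group of state-preserving automorphisms. It is continuous, and it satisfies $\gamma_2=\mathrm{id}$ and $\gamma_t(u)=e^{i\pi t}u$.

Let $M$ be its fixed point algebra and $\phi=\tilde\psi|_M$. The spectral subspaces of $\gamma$ are the spaces $u^nM$, $n\in\mathbb Z$. They span a weak$^\ast$ dense subspace, and $\tilde\psi$ vanishes on $u^nM$ for $n\neq0$. Therefore $\tilde N=L^\infty(\mathbb T)\mathbin{\bar\otimes}M$ with the product state, and $\gamma$ acts on $L^2(\tilde N)=L^2(\mathbb T;L^2(M))$ by translation. As $z_{t,0}\beta_t(a)=z_{t,0}\gamma_t(a)$, we get $(e^{tD}\xi)(\theta)=\xi(\theta+t)$ for almost all $\theta$ with $\theta,\theta+t\in(0,2)$. Thus $D\hat x=v$ implies that $\hat x$ has weak derivative $v$ on $(0,2)$.

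\emph{Step 3: Identification of the fibers.} Write $x=(x_\theta)_\theta$ with $x_\theta\in M_R^d$. Then $\hat x(\theta)=\hat x_\theta$ and $P(x)=(P(x_\theta))_\theta$ almost everywhere. By the definition of $\psi$ and the separability of $A_R$, the tuple $x_\theta$ has law $\mu_\theta$ for almost every $\theta$.

The set $\{\hat y\mid y\in M_R^d\}$ is weakly compact and hence closed. We can therefore change $x_\theta$ on a null set so that $\theta\mapsto\hat x_\theta$ is absolutely continuous on $[0,1]$. By Lemma \ref{lem:gradient}(c) and the continuity of $(\mu_\theta)$, the tuple $x_\theta$ then has law $\mu_\theta$ for all $\theta\in[0,1]$. Finally, the inclusion $L^2(N)\to L^2(\tilde N)$ agrees with $\int^\oplus j_{x_\theta}\,d\theta$ on the vectors $fP(x)\Omega$, and hence everywhere. So the derivative of $\hat x_\theta$ is $j_{x_\theta}v_\theta$ almost everywhere.
\end{proof}

For a curve that is absolutely continuous with respect to $\WD$, we write $\abs{\dot\mu_t}_{\mathrm{DPT}}$ for its metric derivative.

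\begin{theorem}[Benamou--Brenier formula]\label{thm:BB}
Let $(\mu_t)_{t\in[0,1]}$ be a curve in $\Sigma_R$ and let $g\in L^2[0,1]$ be nonnegative. Then $\WD(\mu_s,\mu_t)\leq\int_s^tg$ for all $s\leq t$ if and only if there is a solution $(\mu_t,v_t)$ of the continuity equation with $\norm{v_t}\leq g(t)$ almost everywhere. The same holds for $\WM$ and $\WB$.

Moreover, for all $\mu,\nu\in\Sigma_R$,
\begin{equation*}
\WB(\mu,\nu)^2=\min\int_0^1\abs{\dot\mu_t}_{\mathrm{DPT}}^2\,dt=\min\int_0^1\norm{v_t}^2\,dt.
\end{equation*}
The first minimum runs over $\WD$-absolutely continuous curves in $\Sigma_R$ and the second over solutions of the continuity equation, in both cases with $\mu_0=\mu$ and $\mu_1=\nu$.
\end{theorem}
\begin{proof}
If the bound holds for one of the three distances, Theorem \ref{thm:length} gives tuples $x_t=\iota_t(x^{\mu_t})$ in one probability space with $\norm{\hat x_t-\hat x_s}\leq\int_s^tg$. Lemma \ref{lem:chain} then provides $v$. Conversely, Theorem \ref{thm:superposition} gives $\WB(\mu_s,\mu_t)\leq\norm{\hat x_t-\hat x_s}\leq\int_s^t\norm{v_r}\,dr$.

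By the first part and the Cauchy--Schwarz inequality, both integrals are at least $\WB(\mu,\nu)^2$. If $(\iota,\kappa)$ is an optimal coupling, the laws of $(1-t)\iota(x^\mu)+t\kappa(x^\nu)$ satisfy the bound with the constant function $g=\WB(\mu,\nu)$. They attain both minima.
\end{proof}

\begin{remark}[Tracial laws]
In a tracial probability space, $X_k(f)$ evaluates to $(\int f)x_k$. Tracial laws are thus the usual noncommutative distributions. For self-adjoint $P\in\mathbb C\langle X_1,\dots,X_d\rangle$, the continuity equation becomes
\begin{equation*}
\frac{d}{dt}\mu_t(P)=\sum_{k=1}^d\langle\mathcal D_kP,v_{t,k}\rangle_{L^2(\mu_t)},
\end{equation*}
where $\mathcal D_k$ is the cyclic derivative. If $\mu$ and $\nu$ are tracial, so is the minimizing curve above. If all $\mu_t$ are tracial, the tuples in Theorem \ref{thm:superposition} lie in the centralizer, so $M$ can be chosen tracial.

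Since the superposition principle realizes the given velocity field, it also covers the Biane--Voiculescu distances of order $1\leq p\leq\infty$. Namely, $W_p(\mu,\nu)=\inf\int_0^1\norm{v_t}_p\,dt$, where the infimum runs over tracial solutions. One inequality follows from $x_1-x_0=\int_0^1j_{x_t}v_t\,dt$. The other follows by applying Lemma \ref{lem:chain} to segments, because conditional expectations contract $L^p$ norms.
\end{remark}

Let $\mathcal V$ be the space of polynomials $P_t=\sum_jt^jP^{(j)}$ with self-adjoint coefficients in $\mathcal P$. We call $P\in\mathcal V$ a \emph{subsolution} if
\begin{equation*}
\mathcal H_P(t,\lambda):=\lambda(\partial_tP_t)+\tfrac12\norm{\nabla P_t(\lambda)}^2\leq0
\end{equation*}
for all $t\in[0,1]$ and $\lambda\in\Sigma_R$. For Carlen--Maas distances, a duality of the following kind was proved in \cite{Wir22}.

\begin{corollary}[Hamilton--Jacobi duality]\label{cor:HJ}
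For all $\mu,\nu\in\Sigma_R$,
\begin{equation*}
\tfrac12\WB(\mu,\nu)^2=\sup\{\nu(P_1)-\mu(P_0)\mid P\text{ subsolution}\}.
\end{equation*}
If $\mu$ and $\nu$ are tracial, the same holds with ordinary noncommutative polynomials and with $\mathcal H_P(t,\lambda)\leq0$ required only for tracial $\lambda$.
\end{corollary}
\begin{proof}
Denote the supremum by $c$. Along a solution of the continuity equation, a subsolution satisfies $\frac{d}{dt}\mu_t(P_t)\leq\frac12\norm{v_t}^2$. Hence $c\leq\frac12\WB(\mu,\nu)^2$.

The measurable curves $\lambda\colon[0,1]\to\Sigma_R$ form a weak$^\ast$ compact convex subset of the dual of $L^1([0,1];A_R)$. The function
\begin{equation*}
F(P,\lambda)=\nu(P_1)-\mu(P_0)-\int_0^1\mathcal H_P(t,\lambda_t)\,dt
\end{equation*}
is concave in $P\in\mathcal V$, and continuous and affine in $\lambda$. For fixed $P$, the function $m(t)=\max_{\Sigma_R}\mathcal H_P(t,\cdot)$ is continuous, and piecewise constant curves show that $\min_\lambda F(P,\lambda)=\nu(P_1)-\mu(P_0)-\int_0^1m$. If $\tilde m\geq m$ is a polynomial, then $P_t-\int_0^t\tilde m$ is a subsolution. Thus $\min_\lambda F(P,\lambda)\leq c$. By the minimax theorem \cite{Fan53}, there is one curve $\lambda$ with $F(P,\lambda)\leq c$ for all $P$. Scaling $P$ gives
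\begin{equation*}
\left\lvert\nu(P_1)-\mu(P_0)-\int_0^1\lambda_t(\partial_tP_t)\,dt\right\rvert^2\leq2c\int_0^1\norm{\nabla P_t(\lambda_t)}^2\,dt.
\end{equation*}
By the Riesz representation theorem, the linear functional on the left equals $\int_0^1\langle\nabla P_t(\lambda_t),v_t\rangle\,dt$ for some $v\in\int^\oplus L^2_\sa(\lambda_t)^d\,dt$ with $\int_0^1\norm{v_t}^2\,dt\leq2c$.

Consequently, for $P\in\mathcal P$, the function $t\mapsto\lambda_t(P)$ agrees almost everywhere with an absolutely continuous function with derivative $\langle\nabla P(\lambda_t),v_t\rangle$ and boundary values $\mu(P)$, $\nu(P)$. Since $A_R$ is separable and $\Sigma_R$ is compact, $\lambda$ has a continuous representative from $\mu$ to $\nu$, which solves the continuity equation. Theorem \ref{thm:BB} gives $\WB(\mu,\nu)^2\leq2c$.

In the tracial case, replace $\Sigma_R$ throughout by its compact convex subset of tracial laws.
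\end{proof}

\section{Application to density matrices}

In this section, we return to the original setting of De Palma and Trevisan, in which the algebra and the cost operators are fixed. In finite dimensions, the continuity equation becomes the von Neumann equation.

\begin{theorem}\label{thm:matrices}
Let $x_1,\dots,x_d$ be self-adjoint matrices that generate $M_n(\mathbb C)$, and let $(\rho_t)_{t\in[0,1]}$ be a norm continuous curve of invertible density matrices.
\begin{enumerate}
\item[(a)] If the curve has finite $\WD$-length, then the eigenvalues of $\rho_t$ are constant.
\item[(b)] Let $g\in L^2[0,1]$ be nonnegative. Then $\WD(\rho_s,\rho_t)\leq\int_s^tg$ for all $s\leq t$ if and only if the curve is absolutely continuous in norm and for almost every $t$ there is $H=H^\ast$ with
\begin{equation*}
\dot\rho_t=-i[H,\rho_t],\qquad\sum_{k=1}^d\norm{[H,x_k]}_{\rho_t}^2\leq g(t)^2.
\end{equation*}
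\end{enumerate}
\end{theorem}
\begin{proof}
(a) If $\rho\geq(1-\epsilon)\rho'$, then $a\mapsto(1-\epsilon)a+\tr((\rho-(1-\epsilon)\rho')a)1$ is a channel from $(M_n(\mathbb C),\rho)$ to $(M_n(\mathbb C),\rho')$. It follows that the curve is $\WD$-continuous, so Theorem \ref{thm:length} applies to its arc length function.

Let $\lambda_i(t)$ be the ordered eigenvalues of $\rho_t$, with orthonormal eigenvectors $b_i(t)$, and let $w_{ij}(t)=\sum_k\abs{\langle b_i(t),x_kb_j(t)\rangle}^2$. Embeddings intertwine the modular operators. By Theorem \ref{thm:length}(iv), the function
\begin{equation}\label{eq:spectral}
t\mapsto\norm{1_E(\Delta_{\rho_t})\hat x}^2=\sum_{i,j\colon\lambda_i(t)/\lambda_j(t)\in E}\sqrt{\lambda_i(t)\lambda_j(t)}\,w_{ij}(t)
\end{equation}
is therefore continuous for every Borel set $E$. Fix $t_0$ and let $E$ be the complement of the finite set of ratios $\lambda_i(t_0)/\lambda_j(t_0)$, so that \eqref{eq:spectral} vanishes at $t_0$.

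By irreducibility and compactness, there is $c>0$ with $\sum_k\norm{px_k(1-p)}_2^2\geq c$ for all projections $p\neq0,1$. Hence for every $t$, the pairs $i,j$ with $w_{ij}(t)\geq c/n^2$ are the edges of a connected graph on $\{1,\dots,n\}$. If $t$ is close to $t_0$, the ratio $\lambda_i(t)/\lambda_j(t)$ along such an edge cannot lie in $E$. By continuity of the eigenvalues, it then equals $\lambda_i(t_0)/\lambda_j(t_0)$. As $\tr\rho_t=1$, the eigenvalues are locally constant.

(b) Under either condition, the curve lies in one unitary orbit $\mathcal O$. Let $\mu_\rho$ be the law of $x$ in the state $\rho$, so that $M_{\mu_\rho}=M_n(\mathbb C)$. Since $\mu_{U\rho U^\ast}$ is the law of $U^\ast xU$ in the state $\rho$, the function $\rho\mapsto\mu_\rho(P)$ is smooth on $\mathcal O$. Its derivative in the direction $-i[H,\rho]$ is $\langle\nabla P(\mu_\rho),\widehat{i[H,x]}\rangle$. If the second condition holds, choose $H_t$ measurably. Then $v_t=\widehat{i[H_t,x]}$ solves the continuity equation, and Theorem \ref{thm:BB} gives the first condition.

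For the converse, we first show that a self-adjoint tuple $y$ with $\langle\nabla P(\mu_\rho),\hat y\rangle=0$ for all $P$ has the form $y=i[K,x]$, where $K=K^\ast$ commutes with $\rho$. By \eqref{eq:skew}, the map $P(x)\mapsto\frac{d}{d\epsilon}\big|_{\epsilon=0}P(x+\epsilon y)$ is well defined. Choosing $f$ with $\sigma_f=\mathrm{id}$, we see that it is defined on all of $M_n(\mathbb C)$ and maps $x$ to $y$. As a $\ast$-derivation it has the form $i[K,\cdot\,]$, and (D3) gives $[K,\rho]=0$.

If $y=i[H,x]$, then $H-K$ is a scalar and so $[H,\rho]=0$. Thus the differentials of the functions $\rho\mapsto\mu_\rho(P)$ separate the tangent vectors of $\mathcal O$, and near every point finitely many of them form a chart.

Now assume the first condition and let $v$ be given by Theorem \ref{thm:BB}. The functions $\mu_{\rho_t}(P)$ are absolutely continuous, and hence so is $\rho_t$. Write $\dot\rho_t=-i[H_t,\rho_t]$ with $H_t$ integrable. At each of its Lebesgue points, $v_t-\widehat{i[H_t,x]}$ is orthogonal to all gradients. So $v_t=\widehat{i[H_t+K_t,x]}$ for some $K_t$ that commutes with $\rho_t$, and $H=H_t+K_t$ has the required properties.
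\end{proof}

\begin{remark}
If $T$ is associated with a Markov map, then $q_T(1_E(\Delta)\xi,1_E(\Delta)\eta)\leq q_T(\xi,\eta)$. Hence \eqref{eq:spectral} is continuous as soon as the curve is $\WM$-continuous. A curve as in Theorem \ref{thm:matrices} with non-constant eigenvalues is therefore continuous for $\WD$ but not for $\WM$, which shows that $\WD\neq\WM$.

Part (a) also shows that a trajectory of a quantum Markov semigroup that consists of invertible states and changes the entropy has infinite $\WD$-length. So for $n\geq2$, the divergence with these cost operators is not the distance of any Riemannian metric on the invertible density matrices.
\end{remark}

\end{document}
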